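# The Effect of a Limited Number of Segments in the Price Discrimination Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A segmentation divides the consumers of a monopolist into groups, each of which is charged its own monopoly price. Bergemann, Brooks and Morris (2015) showed that some segmentation serves every consumer and leaves the seller only her uniform-price profit. Dughmi, Kempe and Qiang (2016) studied the case where at most $M$ segments are allowed. They gave a $(1-1/M)(1-1/e)$-approximation for social welfare, and left open whether the optimum can be computed, or approximated arbitrarily well, in polynomial time. In this paper we answer both questions. The problem is NP-hard, and it has a polynomial time approximation scheme. Both results also hold for consumer surplus.

Finally, we show that the scheme becomes fully polynomial if one extra segment is permitted. Without that segment, no fully polynomial scheme exists unless FPT = W[1].

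*Keywords*: price discrimination, persuasion with limited communication, threat prices, approximation scheme.

## 1 Introduction

A *segmentation* is a division of a market into groups that may be charged different prices. Student tickets and regional editions are familiar examples. The groups are often chosen by an intermediary, such as a platform, that knows more about the consumers than the seller does. The intermediary attaches a label to each consumer, and the seller then picks the most profitable price for each label.

Bergemann et al. (2015) determined what such an intermediary can achieve. In particular, it can make every consumer buy while holding the seller to the profit she would earn with no labels. Their proof decomposes the market into *extremal* markets, in which the seller is indifferent among all the values present. Algorithmic versions were studied by Cummings et al. (2020) and fairness by Banerjee et al. (2024). Recently, Deng et al. (2026) used a flow network to describe the segmentations available against a Bayesian seller.

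These constructions may use as many labels as there are values, whereas a real tariff has only a few tiers. Dughmi et al. (2016) therefore limited the intermediary to $M$ signals, that is, to $M$ segments. They showed that a dynamic program maximizes the seller's profit. Welfare proved more difficult. With $n$ values, $O(\log n\log(1/\varepsilon))$ segments recover a $1-\varepsilon$ fraction of the full welfare, so enumeration gives a quasi-polynomial approximation scheme. Their main result is a polynomial time approximation with ratio $(1-1/M)(1-1/e)$.

They also proved that general persuasion with few signals is NP-hard to approximate within any constant, but that reduction does not apply to pricing. Gradwohl et al. (2021) later gave algorithms for persuasion with few signals when the receiver's actions are symmetric or independent. The prices of a monopolist are neither. To the best of our knowledge, the ratio of Dughmi et al. has not been improved, and no hardness result is known for their pricing problem.

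Our approach has a parallel in the durable good monopoly problem. There, Berbeglia, Sloan and Vetta (2014) assign each consumer a *threat price*, the static monopoly price of a residual market determined by that consumer. Under the *skimming property* consumers buy in order of value, so a recursion on threat prices over markets of consecutive consumers finds the best sales schedule. For two periods, they also show that a swap restores the skimming order without changing prices or profit.

### 1.1 Contributions

Three questions remain from the work of Dughmi et al. Can the best segmentation with $M$ segments be found in polynomial time? If not, is the factor $1-1/e$ necessary? And what can be done for consumer surplus?

To answer them, in Section 3 we describe a segmentation by the threat prices of its consumers, where the residual market now lies above the consumer instead of below her. Optimal segmentations need not satisfy the skimming property. However, a swap that preserves prices, profit and welfare shows that the intervals between values and threat prices may be assumed not to cross. This weaker order still supports a recursion over markets of consecutive types.

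Our results hold for welfare, for consumer surplus, and for every convex combination of the two.

First, exact optimization is NP-hard. Indeed, it is NP-complete to decide whether $M$ segments suffice to serve every consumer (Section 4).

Second, there is a polynomial time approximation scheme. This is our main result, and it is proved in Section 5. With one extra segment, the running time is also polynomial in $1/\varepsilon$.

Finally, the extra segment is needed for that running time. With $M$ segments, no scheme runs in time $\phi(1/\varepsilon)$ times a fixed polynomial, for any computable $\phi$, unless FPT = W[1] (Section 5.1).

## 2 The Model

There are $n$ types of unit-demand consumers. Type $i$ has value $v_i$ and mass $f_i>0$, where $0<v_1<\dots<v_n$. All numbers are rational, and production is free.

A *market* is a nonzero vector $x\in\mathbb R^n_{\ge0}$. A price $p$ earns $p\sum_{i:v_i\ge p}x_i$ in $x$. A price that earns the most is a *monopoly price*, and it is always the value of a type in the support of $x$. The seller charges the lowest monopoly price $p(x)$ and earns $\Pi(x)$. Welfare is $W(x)=\sum_{i:v_i\ge p(x)}v_ix_i$.

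Fix a rational $\lambda\in[0,1]$, and define the objective
$$\Phi(x)=W(x)-(1-\lambda)\Pi(x)\ \ge 0 .$$
Thus $\lambda=1$ gives welfare and $\lambda=0$ gives consumer surplus.

An *$M$-segmentation* is a list of at most $M$ markets, called segments, whose sum is $f$. This is the same as a signaling scheme with $M$ signals, in which type $i$ sends signal $x$ with probability $x_i/f_i$. The *value* of a segmentation is the sum of $\Phi$ over its segments. Let $\mathrm{OPT}(M)$ be the largest value.

**Definition 2.1.** A market is *efficient* if the lowest value in its support is a monopoly price, so that all its consumers buy. A *partial $M$-segmentation* is a list of at most $M$ efficient markets whose sum is at most $f$. Its value is defined as above, and $\mathrm{OPT}^\circ(M)$ is the largest such value.

Partial segmentations correspond to the "sanitized" schemes of Dughmi et al. (2016). For welfare, the next two lemmas are essentially theirs. Proofs are in Appendix 1.

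**Lemma 2.1.** *We have $\mathrm{OPT}(M)\le \mathrm{OPT}^\circ(M)$ and $\mathrm{OPT}^\circ(M-1)\ge(1-1/M)\,\mathrm{OPT}^\circ(M)$. Every partial $M$-segmentation extends to an $(M+1)$-segmentation of at least the same value.*

**Lemma 2.2.** *An optimal $M$-segmentation can be found by solving at most $(n+1)^M$ linear programs of polynomial size, one for each set of at most $M$ prices.*

### 2.1 An Example

Consider the following market with $M=2$.

| Value | Mass | Segment 1 | Segment 2 | Threat price |
|---|---|---|---|---|
| 1 | 2 | 2 | 0 | 3 |
| 2 | 3 | 0 | 3 | 3 |
| 3 | 7 | 1 | 6 | $\infty$ |

Without segmentation the three prices earn $12$, $20$ and $21$, so only the top type buys. In Segment 1 the prices $1$ and $3$ both earn $3$. In Segment 2 the prices $2$ and $3$ both earn $18$. Both segments are therefore efficient. Welfare is $29$, profit is $21$ and consumer surplus is $8$. If the lowest type withdrew from either segment, the price there would rise to $3$. This is the threat price in the last column.

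A skimming segmentation would cut the sorted consumers once, and no such cut serves everyone. If the lower part contains all consumers of values $1$ and $2$, then price $2$ beats price $1$ there. Otherwise the upper part contains all consumers of value $3$ and some of value $2$, and its price is $3$.

## 3 Optimal Segmentation Conditions

We now rewrite partial segmentations in terms of threat prices. Put $v_{n+1}=\infty$ and
$$\Delta_{ij}=\frac1{v_i}-\frac1{v_j}\qquad(1\le i<j\le n+1).$$

A *chain* is a nonempty set of types $C=\{i_1<\dots<i_m\}$, and we put $i_{m+1}=n+1$. The extremal market $e^C$ of Bergemann et al. (2015) has mass $\Delta_{i_si_{s+1}}$ of type $i_s$. These masses telescope, so every value in $C$ earns exactly $1$ and is a monopoly price.

The *threat price* of type $i_s$ in $e^C$ is the price charged in the residual market of the types above it. It equals $v_{i_{s+1}}$, which is $\infty$ when the residual market is empty. The mass of a type is determined by its value and its threat price alone. The objective decomposes in the same way. Define
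$$w_{ij}=v_i\Delta_{ij}\quad(j\le n),\qquad w_{i,n+1}=\lambda .$$
Then $0\le w_{ij}\le1$. Since $v_i\Delta_{i,n+1}=1$, we have
$$\Phi(e^C)=\sum_{s=1}^m w_{i_si_{s+1}}. \tag{1}$$

A *threat flow* is a vector $z\ge0$ indexed by the arcs $(i,j)$ with $1\le i<j\le n+1$. It assigns the threat price $v_j$ to a mass $\Delta_{ij}z_{ij}$ of type $i$. Write
$$\mathrm{in}_i(z)=\sum_{h<i}z_{hi},\qquad \mathrm{out}_i(z)=\sum_{j>i}z_{ij},\qquad \mathrm{use}_i(z)=\sum_{j>i}\Delta_{ij}z_{ij},$$
and let $\mathrm{val}(z)=\sum_{i<j} w_{ij}z_{ij}$. For a set $P$ of types, $z$ is *$P$-feasible* if, for every $i\le n$,

- $\mathrm{use}_i(z)\le f_i$, and
- $\mathrm{in}_i(z)\le\mathrm{out}_i(z)$, with equality when $i\notin P$.

Such a flow is acyclic. It therefore decomposes, in polynomial time, into at most $n^2$ weighted paths from $P$ to $n+1$.

**Lemma 3.1.** *$\mathrm{OPT}^\circ(M)$ is the largest value of a $P$-feasible flow with $|P|\le M$. Such a flow can be converted in polynomial time into a partial $M$-segmentation of the same value.*

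*Proof.* Let $x=\sum_C t_Ce^C$ be a positive combination in which all chains start at the same type $a$. The price $v_a$ is a monopoly price of every term, and hence of $x$. So $x$ is efficient and $\Phi(x)=\sum_Ct_C\Phi(e^C)$.

Given a $P$-feasible flow, decompose it into paths. Regard each path as a chain, and group the chains by their first type. This gives at most $|P|$ efficient markets, which together contain mass $\mathrm{use}_i(z)\le f_i$ of type $i$. By (1) their value is $\mathrm{val}(z)$.

For the converse we use the greedy decomposition of Bergemann et al. Let $x$ be efficient, with support $C$ and lowest type $a$. Subtract the largest multiple of $e^C$ that keeps $x$ nonnegative. The earnings of all values in $C$ fall by the same amount. Hence, if the remainder is nonzero, $v_a$ is still a monopoly price, and so $a$ is still in the support. The support has shrunk, so repeating this step writes $x$ as a combination of chains starting at $a$.

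Do this for every market of a partial segmentation, and send flow $t_C$ along each chain $C$ to $n+1$. The result is feasible for the set of lowest types, and it has the same value. ∎

The next property takes the place of skimming.

**Definition 3.1 (Nesting property).** A flow $z$ is *nested* if there are no $a<b<c<d$ with $z_{ac}>0$ and $z_{bd}>0$.

**Theorem 3.1.** *For every $P$, some $P$-feasible flow of maximum value is nested.*

*Proof.* The $P$-feasible flows form a nonempty polytope, since $z_{ij}\le f_i/\Delta_{ij}$. Among those of maximum value, choose $z$ to maximize $\sum_{i<j}z_{ij}$.

Suppose that $a<b<c<d$ and $z_{ac},z_{bd}>0$. Let $\theta=\Delta_{bc}/\Delta_{bd}\in(0,1)$. For a small $t>0$, make the following changes.

| Arc | $(a,c)$ | $(b,d)$ | $(a,b)$ | $(a,d)$ | $(b,c)$ |
|---|---|---|---|---|---|
| Change | $-t$ | $-\theta t$ | $(1-\theta)t$ | $\theta t$ | $t$ |

The quantities $\mathrm{out}_a$, $\mathrm{in}_c$ and $\mathrm{in}_d$ do not change. Both $\mathrm{in}_b$ and $\mathrm{out}_b$ rise by $(1-\theta)t$. The change in $\mathrm{use}_b$ is $t(\Delta_{bc}-\theta\Delta_{bd})=0$. The change in $\mathrm{use}_a$ is
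$$t\big((1-\theta)\Delta_{ab}+\theta\Delta_{ad}-\Delta_{ac}\big)=t\big(\Delta_{ab}+\theta\Delta_{bd}-\Delta_{ac}\big)=0 .$$
So the new flow is $P$-feasible. Its value is unchanged, because
$$\mathrm{val}(z)=\sum_{i\le n} v_i\,\mathrm{use}_i(z)-(1-\lambda)\,\mathrm{in}_{n+1}(z).$$
But $\sum z_{ij}$ has risen by $(1-\theta)t$, a contradiction. ∎

## 4 When can Every Consumer be Served?

With no limit on the number of segments, every consumer can be served. With a limit, this becomes hard to decide.

**Theorem 4.1.** *It is NP-complete to decide whether there is an $M$-segmentation in which every consumer buys. For every fixed $\lambda\in[0,1]$, computing $\mathrm{OPT}(M)$ is NP-hard.*

We reduce from LIST SUM. Its input consists of nonempty finite sets $A_1,\dots,A_k$ of nonnegative integers and an integer $B\ge0$. The question is whether there are $a_g\in A_g$ with $\sum_g a_g=B$. The following standard fact is proved in Appendix 1.

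**Lemma 4.1.** *LIST SUM is NP-hard, and it is W[1]-hard with parameter $k$.*

Let $A_0=\{0\}$, $\bar a_g=\max A_g$ and $S=\sum_g\bar a_g$. We may assume $B\le S$. Set
$$M=k+1,\qquad T=3k+2,\qquad L=T+1,\qquad K=5L^2,\qquad \eta=\frac1{L(S+1)} .$$

We say that the value or price $1/(L-t)$ has *position* $t\in[0,L)$. Suppose the price at position $s$ earns $r$ in some market. Then the mass at positions $s$ and above is $r(L-s)$. Consequently, the price at a position $t>s$ earns at most $r$ if and only if
$$\text{the mass at positions in }[s,t)\text{ is at least }r\,(t-s). \tag{2}$$

For $0\le g\le k$ and $a\in A_g$, define
$$R_g(a)=K^g+\eta a,\qquad t_g(a)=\frac{3gK^g-\eta a}{R_g(a)},\qquad q_g=3g+1 .$$
We have $3g-t_g(a)=(3g+1)\eta a/R_g(a)$. So $t_g(a)$ is strictly decreasing in $a$ and lies in $(3g-1,3g]$. In particular, all these positions are nonnegative, with $t_0(0)=0$. Also,
$$N_g(a):=R_g(a)\big(q_g-t_g(a)\big)=K^g+(3g+2)\eta a$$
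is strictly increasing in $a$.

The market $f$ has three kinds of types.

- **Cluster $g$**, for $0\le g\le k$, has one type at each position $t_g(a)$ with $a\in A_g$. The masses are chosen so that the cluster has mass $N_g(a)$ at positions $t_g(a)$ and above.
- **Relay $g$** is a type at position $q_g$. For $g\ge1$ its mass is $R_g(\bar a_g)(T-q_g)$. Relay $0$ has mass $T-1-E$, where $E=L\eta(S-B)\in[0,1)$.
- **The top type** is at position $T$, so its value is $1$. Its mass is $H=\sum_{g=0}^kK^g+\eta B$.

All masses are positive, and the construction takes polynomial time. We will use the identity
$$R_g(a)\big(T-t_g(a)\big)=K^g(T-3g)+L\eta a . \tag{3}$$
At $a=\bar a_g$, this is the combined mass of cluster $g$ and relay $g$, except that $E$ must be subtracted when $g=0$. Hence the total mass below the top type is
$$F=\sum_{g=0}^kK^g(T-3g)+L\eta B . \tag{4}$$
Each combined mass is at most $2LK^g$. So, for $g\ge1$,
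$$\text{clusters and relays }0,\dots,g-1\text{ have total mass at most }4LK^{g-1}. \tag{5}$$

Let $W^*=\sum_i v_if_i$ and $\Phi^*=W^*-(1-\lambda)H$. Every segmentation earns the seller at least $H$, because she may charge $1$ in each segment.

**Lemma 4.2.** *If the LIST SUM instance has a solution, then some $M$-segmentation serves every consumer and has value $\Phi^*$.*

*Proof.* Let $a_1,\dots,a_k$ be a solution. For $g\ge1$, put $r=R_g(a_g)$ and $s=t_g(a_g)$. Segment $g$ consists of

- all of cluster $g$ at positions $s$ and above, which has mass $r(q_g-s)$,
- mass $r(T-q_g)$ of relay $g$, and
- mass $r$ of the top type.

Its total mass is $r(L-s)$, so the price at $s$ earns $r$. Condition (2) holds with equality at $q_g$ and at $T$. At $t=t_g(a)$ with $a<a_g$, the mass in $[s,t)$ is
$$r(q_g-s)-R_g(a)(q_g-t)\ \ge\ r(t-s),$$
since $R_g(a)\le r$. So segment $g$ is efficient.

Segment $0$ takes everything that remains. It has mass $1$ at position $0$ and mass $T-1-E$ at position $1$. By (3), the mass left in clusters and relays $1,\dots,k$ is $L\eta\sum_g(\bar a_g-a_g)=E$. The mass left at the top is $H-\sum_{g\ge1}R_g(a_g)=1$.

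The total mass of segment $0$ is $L$, so the price at position $0$ earns $1$. Condition (2) holds with equality at positions $1$ and $T$. Any other position $t$ in the support satisfies $1<t\le T-1$, and the mass below it is at least $T-E>t$. So segment $0$ is also efficient.

Welfare is thus $W^*$, and profit is $1+\sum_{g\ge1}R_g(a_g)=H$. ∎

**Lemma 4.3.** *If the LIST SUM instance has no solution, then every $M$-segmentation has welfare at most $W^*-1/L$ and value at most $\Phi^*-1/L$.*

*Proof.* Profit is at least $H$, so the second claim follows from the first. Every value is at least $1/L$. It therefore suffices to show that a mass of at least $1$ does not buy.

Suppose first that no segment has its price in cluster $g$. If $g=0$, the unit mass at position $0$ does not buy. If $g\ge1$, consumers of cluster $g$ can buy only in segments whose price has position $s\le 3g-2$. Consider such a segment, with profit $r$. By (2) at $t=3g-1$, it contains mass at least $r$ below position $3g-1$. By (5), the profits of these segments therefore sum to at most $4LK^{g-1}$. Their prices are at least $1/L$, so they sell to a mass of at most $4L^2K^{g-1}$. Cluster $g$ has mass at least $K^g=5L^2K^{g-1}$, so a mass of at least $1$ does not buy.

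Otherwise each of the $k+1$ clusters contains the price of exactly one segment, and there are no other segments. We show that this is impossible. Let the segment of cluster $g$ have its price at $t_g(a_g)$, and let its profit be $r_g$. By (2) at $t=q_g$, we have $r_g\le R_g(a_g)$. Hence
$$H\le\sum_g r_g\le\sum_gK^g+\eta\sum_g a_g,$$
and so $\sum_g a_g\ge B$.

By (2) at $t=T$, we have $\sum_g r_g\big(T-t_g(a_g)\big)\le F$. Using $t_g(a_g)\ge0$ and (4), we obtain
$$TH\le T\sum_g r_g\le F+\sum_gR_g(a_g)\,t_g(a_g)=TH+\eta\Big(B-\sum_g a_g\Big).$$
So $\sum_g a_g\le B$. Thus $a_1,\dots,a_k$ is a solution, a contradiction. ∎

*Proof of Theorem 4.1.* Hardness follows from Lemmas 4.1, 4.2 and 4.3. For membership in NP, guess the set of prices and solve the corresponding linear program of Lemma 2.2 with $\lambda=1$. ∎

## 5 An Approximation Scheme for Welfare and Consumer Surplus

We now prove our main result.

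**Theorem 5.1.** *Let $\lambda\in[0,1]$ and $\varepsilon\in(0,1)$ be rational.*

1. *A partial $M$-segmentation of value at least $(1-\varepsilon)\mathrm{OPT}^\circ(M)$ can be found in time polynomial in the input size and $1/\varepsilon$. So can an $(M+1)$-segmentation of value at least $(1-\varepsilon)\mathrm{OPT}(M)$.*
2. *An $M$-segmentation of value at least $(1-\varepsilon)\mathrm{OPT}(M)$ can be found in time $(n+1)^{O(1/\varepsilon)}$ times a polynomial in the input size.*

The proof has two steps. A recursion over intervals of types first finds a flow that nearly satisfies the constraints. We then rescale this flow so that it satisfies them exactly. The recursion keeps its tables small by the trimming method that goes back to Ibarra and Kim (1975).

Compute $V=\mathrm{OPT}^\circ(1)$ by solving the flow program for each set $P$ of size one. If $V=0$, then every efficient market $x\le f$ has $\Phi(x)=0$, and Part 1 is trivial. Otherwise set
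$$U=\sum_iv_if_i,\qquad \delta=\frac{\varepsilon V}{2n^3},\qquad \gamma=1+\frac{\varepsilon}{14n^2},\qquad \Gamma=\gamma^{2n}.$$

**Lemma 5.1.** *There are a set $P^*$ with $|P^*|\le M$ and a nested $P^*$-feasible flow $z^*$ such that $\mathrm{val}(z^*)\ge(1-\varepsilon/2)\mathrm{OPT}^\circ(M)$ and every positive entry of $z^*$ lies in $[\delta,U]$.*

*Proof.* By Lemma 3.1 and Theorem 3.1, there is a nested optimal flow. Decompose it into at most $n^2$ paths, and delete those of weight less than $\delta$. A path has at most $n$ arcs and $w_{ij}\le1$, so the loss is at most $n^3\delta=\varepsilon V/2$. The remaining flow is nested and feasible for the same set. No arc carries more than the total flow into $n+1$. That total is at most $U$, since $z_{i,n+1}\le v_if_i$. ∎

Call an interval $[a,b]$ *closed* if every positive arc of $z^*$ with an endpoint strictly between $a$ and $b$ has both endpoints in $[a,b]$. The interval $[1,n+1]$ is closed.

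**Lemma 5.2.** *Let $[a,b]$ be closed, with $b\ge a+2$. There is an $m$ with $a<m<b$ such that every positive arc of $z^*$ in $[a,b]$, other than $(a,b)$, lies in $[a,m]$ or in $[m,b]$. Both of these intervals are closed.*

*Proof.* Let $m$ be the largest index below $b$ with $z^*_{am}>0$, or let $m=a+1$ if there is none. Consider a positive arc $(i,j)$ with $a\le i<m<j\le b$. If $i>a$, then $m>a+1$, so $z^*_{am}>0$. The arcs $(a,m)$ and $(i,j)$ then violate the nesting property. Hence $i=a$, and $j=b$ by the choice of $m$. This proves the first claim.

A positive arc with an endpoint strictly between $a$ and $m$ lies in $[a,b]$. It is not $(a,b)$ and does not lie in $[m,b]$, so it lies in $[a,m]$. Thus $[a,m]$ is closed, and the same argument applies to $[m,b]$. ∎

We can now describe the recursion. Let
$$G=\{0\}\cup\{\delta\gamma^s: s=0,1,2,\dots,\ \delta\gamma^s\le U\}.$$
A *piece* on $[a,b]$ is a pair $(z,P)$. Here $z$ is a flow on the arcs inside $[a,b]$ with entries in $G$, and $P\subseteq\{a+1,\dots,b-1\}$. The *signature* of the piece is the triple
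$$\big(\mathrm{out}_a(z),\ \mathrm{use}_a(z),\ \mathrm{in}_b(z)\big).$$
We say that a type $i$ *passes* if
$$\mathrm{use}_i(z)\le\Gamma f_i,\qquad \mathrm{in}_i(z)\le\Gamma\,\mathrm{out}_i(z),\qquad\text{and}\qquad \mathrm{out}_i(z)\le\Gamma\,\mathrm{in}_i(z)\ \text{ when }i\notin P. \tag{6}$$

We build a list $\mathcal L(a,b)$ of pieces for every interval, in order of increasing length. The list $\mathcal L(a,a+1)$ has one piece for each choice of $z_{a,a+1}\in G$. For $b\ge a+2$ there are two stages.

- **Combine.** Choose $m$ with $a<m<b$, a piece from $\mathcal L(a,m)$, a piece from $\mathcal L(m,b)$, an entry $z_{ab}\in G$, and whether to add $m$ to $P$. Form the union. Keep it if $m$ passes and $|P|\le M$. Do this for all possible choices.
- **Trim.** Divide the nonnegative reals into the buckets $\{0\}$ and $[\gamma^s,\gamma^{s+1})$ for $s\in\mathbb Z$. For each value of $|P|$ and each triple of buckets for the signature, keep one piece of largest value.

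At the end, consider each piece in $\mathcal L(1,n+1)$, with and without type $1$ added to $P$. Among those in which type $1$ passes and $|P|\le M$, return one of largest value.

Once a type is interior to a piece, no later step adds an arc at that type. So every type passes in the returned pair.

The positive coordinates of signatures lie between $\delta\min(1,\min_{i<j}\Delta_{ij})$ and $nU\max(1,1/v_1)$. The logarithm of this range is polynomial in the input size and $1/\varepsilon$. Hence so are $|G|$, the number of occupied buckets, the lengths of the lists and the bit lengths of all numbers. The recursion therefore runs in polynomial time.

**Lemma 5.3.** *The recursion returns a pair $(z,P)$ with $\mathrm{val}(z)\ge\mathrm{val}(z^*)/\gamma$.*

*Proof.* Round each entry of $z^*$ down to $G$, and call the result $\hat z$. Then $\hat z\le z^*\le\gamma\hat z$. Write $\hat z[a,b]$ for the restriction of $\hat z$ to the arcs inside $[a,b]$. Call two nonnegative numbers *$\rho$-close* if each is at most $\rho$ times the other.

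We claim that, for every closed interval $[a,b]$, the list $\mathcal L(a,b)$ contains a piece such that

- $|P|=|P^*\cap\{a+1,\dots,b-1\}|$,
- its value is at least $\mathrm{val}(\hat z[a,b])$, and
- its signature is coordinatewise $\gamma^{b-a-1}$-close to that of $\hat z[a,b]$.

We use induction on $b-a$. If $b=a+1$, the list contains $\hat z[a,b]$ itself.

Otherwise take $m$ from Lemma 5.2, and take the pieces given by induction for $[a,m]$ and $[m,b]$. Combine them with $z_{ab}=\hat z_{ab}$, adding $m$ to $P$ exactly when $m\in P^*$.

Since $[a,b]$ is closed, all positive arcs of $z^*$ entering $m$ lie in $[a,m]$, and all those leaving $m$ lie in $[m,b]$. So $\mathrm{in}_m$, $\mathrm{out}_m$ and $\mathrm{use}_m$ of the combined piece are $\gamma^{n-1}$-close to their values in $\hat z$. They are therefore $\gamma^n$-close to their values in $z^*$. As $z^*$ is $P^*$-feasible and $\Gamma=\gamma^{2n}$, type $m$ passes.

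By Lemma 5.2, $\hat z[a,b]$ is the sum of $\hat z[a,m]$, $\hat z[m,b]$ and the entry $\hat z_{ab}$. So the combined piece has the required $|P|$ and value. Its signature is $\gamma^{b-a-2}$-close to that of $\hat z[a,b]$, because both subintervals have length at most $b-a-1$. Trimming may replace it by a piece with the same $|P|$, no smaller value and a $\gamma$-close signature. This proves the claim.

Apply the claim to $[1,n+1]$, and add type $1$ to $P$ exactly when $1\in P^*$. Type $1$ passes by the same argument. The value is at least $\mathrm{val}(\hat z)\ge\mathrm{val}(z^*)/\gamma$. ∎

It remains to restore exact feasibility.

**Lemma 5.4.** *If every type passes in $(z,P)$, then there is a $P$-feasible flow of value at least $\Gamma^{-2n-1}\mathrm{val}(z)$.*

*Proof.* For $i=1,\dots,n$ in turn, we choose a factor $\sigma_i$ and put $z'_{ij}=\sigma_iz_{ij}$ for all $j>i$.

If $\mathrm{out}_i(z)=0$, then $\mathrm{in}_i(z)=0$ by (6), and we take $\sigma_i=1$. Otherwise take
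$$\sigma_i=\frac{\mathrm{in}_i(z')}{\mathrm{out}_i(z)}\quad(i\notin P),\qquad \sigma_i=\max\Big\{1,\frac{\mathrm{in}_i(z')}{\mathrm{out}_i(z)}\Big\}\quad(i\in P).$$
Then $\mathrm{in}_i(z')\le\mathrm{out}_i(z')$, with equality when $i\notin P$.

We have $\Gamma^{-i}\le\sigma_i\le\Gamma^i$ by induction on $i$. Indeed, the bounds for smaller indices make $\mathrm{in}_i(z')$ and $\mathrm{in}_i(z)$ $\Gamma^{i-1}$-close, and (6) contributes one further factor $\Gamma$.

Hence $\mathrm{use}_i(z')\le\Gamma^{n+1}f_i$ and $\mathrm{val}(z')\ge\Gamma^{-n}\mathrm{val}(z)$. The flow $\Gamma^{-n-1}z'$ is as required. ∎

*Proof of Theorem 5.1.* Run the recursion to obtain a set $P$, and find a $P$-feasible flow of maximum value by linear programming. By Lemmas 5.1, 5.3 and 5.4, its value is at least
$$\gamma^{-(4n^2+2n+1)}\Big(1-\frac\varepsilon2\Big)\mathrm{OPT}^\circ(M)\ \ge\ e^{-\varepsilon/2}\Big(1-\frac\varepsilon2\Big)\mathrm{OPT}^\circ(M)\ \ge\ (1-\varepsilon)\,\mathrm{OPT}^\circ(M).$$
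Part 1 now follows from Lemmas 3.1 and 2.1.

For Part 2, use Lemma 2.2 if $M\le2/\varepsilon$. Otherwise apply Part 1 with $M-1$ segments and accuracy $\varepsilon/2$, and extend the result to an $M$-segmentation. By Lemma 2.1, its value is at least
$$(1-\varepsilon/2)(1-1/M)\,\mathrm{OPT}(M)\ge(1-\varepsilon)\,\mathrm{OPT}(M).\qquad∎$$

### 5.1 Tightness

In Part 2 of Theorem 5.1 the degree of the polynomial grows with $1/\varepsilon$. Some such growth is unavoidable.

**Theorem 5.2.** *Fix $\lambda\in[0,1]$, and assume FPT $\ne$ W[1]. There is no computable function $\phi$ for which an $M$-segmentation of value at least $(1-\varepsilon)\mathrm{OPT}(M)$ can be found in time $\phi(1/\varepsilon)$ times a fixed polynomial in the input size. In particular, there is no fully polynomial approximation scheme.*

*Proof.* Consider the market of Section 4. All values are at most $1$, so (5) gives
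$$\Phi^*\le W^*\le F+H\le 4LK^k+3K^k\le5LK^k=\frac{K^{k+1}}L .$$
Take $\varepsilon=K^{-k-2}$, which depends only on $k$. Then $\varepsilon\Phi^*<1/L$.

By Lemmas 4.2 and 4.3, a $(1-\varepsilon)$-approximate segmentation has value greater than $\Phi^*-1/L$ exactly when the LIST SUM instance has a solution. An algorithm of the stated kind would thus make LIST SUM fixed-parameter tractable, contrary to Lemma 4.1. ∎

## 6 Conclusions

We have classified the complexity of segmenting a market into at most $M$ groups, for welfare and for consumer surplus. The problem is NP-hard and has a polynomial time approximation scheme. A fully polynomial scheme exists with one extra segment and, unless FPT = W[1], does not exist without it. The algorithm rests on the fact that threat prices in an optimal partial segmentation may be assumed to be nested.

Two questions remain. Our scheme has an exponent of order $1/\varepsilon$, and we do not know the best possible dependence. The swap of Theorem 3.1 also moves surplus between types. New ideas therefore seem necessary for objectives that weight the types unequally, such as the fairness criteria of Banerjee et al. (2024).

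## Appendix 1: Deferred Proofs

*Proof of Lemma 2.1.* Take an $M$-segmentation, and delete from each segment the consumers who do not buy. Prices at or above the current price earn what they did before, and lower prices earn no more. Each segment thus becomes efficient with the same value of $\Phi$. This gives the first inequality.

For the second, delete the market of least value from an optimal partial $M$-segmentation.

Finally, the consumers omitted by a partial segmentation, if there are any, can form one more segment. Its value is nonnegative. ∎

*Proof of Lemma 2.2.* For a set $P$ of at most $M$ types, introduce a vector $x^j\ge0$ for each $j\in P$. Impose the constraints
$$\sum_{j\in P}x^j=f,\qquad v_j\sum_{i\ge j}x^j_i\ \ge\ v_h\sum_{i\ge h}x^j_i\quad(j\in P,\ 1\le h\le n),$$
and maximize
$$\sum_{j\in P}\sum_{i\ge j}\big(v_i-(1-\lambda)v_j\big)x^j_i .$$

Merging the segments that have equal prices turns any $M$-segmentation into a solution of one of these programs with the same value. Conversely, the nonzero vectors of a solution form an $M$-segmentation. The seller may charge a monopoly price lower than $v_j$ in $x^j$, but this preserves profit and does not reduce welfare. So the segmentation has at least the value of the solution. ∎

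*Proof of Lemma 4.1.* Deciding whether a graph has a clique of size $h$ is NP-hard (Karp, 1972), and it is W[1]-hard with parameter $h$ (Downey and Fellows, 1995). We use a standard encoding by digits; see Abboud et al. (2014) for related reductions.

Let the vertices be $1,\dots,\nu$. Assume that $h\ge2$ and that the graph has an edge. Write numbers in base $2\nu+1$, with one digit for each ordered pair $(s,t)$ of distinct elements of $\{1,\dots,h\}$. Digits that are not specified are zero.

- For each $s$, create a list with one number for each vertex $u$. This number has digit $u$ in every place $(s,t)$.
- For each $s<t$, create a list with one number for each ordered pair $(u,u')$ of adjacent vertices. This number has digit $\nu-u$ in place $(s,t)$ and digit $\nu-u'$ in place $(t,s)$.

Let $B$ have digit $\nu$ in every place. Each place receives contributions from only two lists, so no carries occur. A selection therefore sums to $B$ exactly when, for all $s<t$, the edge chosen for $s$ and $t$ matches the vertices chosen for $s$ and $t$. Such a selection exists if and only if there is a clique of size $h$. The number of lists is $k=h+\binom h2$, and the reduction takes polynomial time. ∎
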